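\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\J}{{\rm J}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\rd}{{\rm d}}

\title{Invariants of Hypersurfaces\\ in Affine and Other Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arnaldsson and Valiquette showed that the affine differential invariants of surfaces in $\R^3$ are generically generated by a single invariant. We extend this to hypersurfaces of every dimension $p\ge2$ and replace genericity by an exact condition. At a jet where a moving frame exists, one invariant generates for some moving frame if and only if the jet is not homogeneous. At jets without infinitesimal symmetry, any third order moving frame will do. Both results follow from theorems on arbitrary Lie group actions. For generic submanifolds of codimension $q$ we show that the least number of generators, over all choices of invariant derivative operators, is $\max\{1,\,q-p(p-1)+1\}$.
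\end{abstract}

\section{Introduction}

When a Lie group $G$ acts on a manifold of dimension $p+q$, the local congruence problem for $p$-dimensional submanifolds is solved by differential invariants. By the Lie--Tresse theorem \cite{FO,KL}, finitely many invariants produce all the others under repeated application of $p$ invariant total derivative operators $\D_1,\dots,\D_p$. We call such a system of operators an \emph{invariant frame}. Every moving frame supplies one. The theorem also holds on the invariant subbundles of the jet space, which are known as the branches of the equivalence problem.

How many generators are needed? The general upper bounds \cite{A,FO,H} depend on the action and on the order of the moving frame, and the determination of minimal generating sets is a standing problem \cite{KL,O-alg,O-str}. For generic surfaces in $\R^3$, one invariant suffices in Euclidean and equi-affine geometry \cite{O-surf,O-str} and in conformal and projective geometry \cite{HO}. Arnaldsson and Valiquette \cite{AV} proved the same for the full affine group, on each of their branches that has non-trivial invariants. These proofs rest on syzygies computed for the geometry at hand, and they apply where certain determinants do not vanish. Without such conditions, Chen and Merker \cite{CM} obtain four generators for affine surfaces with non-zero Pick invariant.

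In this paper we treat all dimensions $p\ge2$ and all Lie groups together. Our main result concerns hypersurfaces and has no genericity assumption. On any branch, near any non-homogeneous jet at which a moving frame exists, one invariant generates the algebra for a suitable invariant frame. In the full jet space this is impossible at homogeneous jets when $\dim G>p$. If the jet has no infinitesimal symmetry, then the invariant frame can be prescribed. Two invariants always suffice, and one suffices on every branch of positive codimension, or if a commutator invariant has a non-zero symbol. For the affine group we verify the latter condition at every point, for every third order moving frame in every dimension. In particular, with the moving frames of \cite{AV}, one invariant generates near every surface jet without infinitesimal symmetry. An example shows that, for these moving frames, it is not enough to exclude homogeneous jets.

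We also consider generic submanifolds of any codimension $q$. Here $q+1$ invariants always suffice. For $\dim G>p$ we identify the invariant frames for which $q+1$ are needed, which gives the minimal number for generic hypersurfaces and every frame. The minimum over all invariant frames turns out to be $\max\{1,q-p(p-1)+1\}$, whatever the group.

Several of our tools have antecedents. The commutator trick comes from \cite{HO,O-surf}, and generation by one invariant with well-chosen derivations occurs in \cite{KL-motion} for functions on Euclidean space. Proposition~\ref{prop:cyclic} is a linear counterpart of the primitive element theorems of Kolchin \cite{Ko} and Pogudin \cite{P}. As in \cite{P} the new generator is a polynomial in the old ones, while the proof is a dimension count in the manner of Takens \cite{T}. Proposition~\ref{prop:split}(b) is a case of Janet's conjecture, proved for linear systems by Johnson \cite{J2}. Sections~\ref{sec:nonhom} and~\ref{sec:asym} are akin to Stafford's conjecture \cite{S} on torsion modules over Weyl algebras. Its recent proof \cite{AMP} also uses powers of a coordinate and Poisson brackets of symbols. We do not rely on these theorems.

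The results are collected in Section~\ref{sec:summary}. Section~\ref{sec:background} fixes the setting and Section~\ref{sec:tools} develops three tools. Sections~\ref{sec:nonhom}, \ref{sec:asym} and~\ref{sec:generic} deal with non-homogeneous, asymmetric and generic points for an arbitrary group. Section~\ref{sec:affine} is devoted to the affine group.

\section{Background material}\label{sec:background}

All objects are local and real analytic, and invariance refers to the Lie algebra of $G$. Throughout, $p\ge2$. See \cite{FO} for the theory of moving frames.

\subsection{Branches and moving frames}

Let $\J^n$ be the space of $n$-jets of $p$-dimensional submanifolds, with coordinates $x^i$, $u^\alpha_J$. The total derivatives are denoted by $\partial_1,\dots,\partial_p$.

\begin{Definition}
A \emph{branch} $\mS$ is the inverse limit of connected invariant submanifolds $\mS^n\subset\J^n$ such that each $\mS^{n+1}\to\mS^n$ is a surjective submersion, and the total derivatives of the equations of $\mS^n$ vanish on $\mS^{n+1}$. It is \emph{open} if every $\mS^n$ is open in $\J^n$, and \emph{proper} otherwise.
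\end{Definition}

We work near a point $z\in\mS$, and \emph{we always assume that the action is locally free at $z$}. This means that the prolonged infinitesimal generators are independent at the projection of $z$ to some $\mS^{n_0}$, and it is the condition for a moving frame to exist near $z$. For $n\ge n_0$ the manifold $\mS^n$ then has local coordinates $(g,Y)$. Here $g$ is a fixed set of $\dim G$ functions on $\mS^{n_0}$ defining a cross-section $g=0$ through $z$, and $Y$ is a \emph{complete set} of invariants of order $\le n$. If an invariant is a function of $g$ and of other invariants, then setting $g=0$ shows that it is a function of those invariants alone.

The \emph{symmetry algebra} $\mathfrak h_z$ consists of the generators tangent to the formal submanifold $z$. Equivalently, their prolongations at $z$ lie in the span of the total derivatives. The common kernel of the differentials of the invariants is the tangent space to the orbit. Hence the vectors $(\partial_1I(z),\dots,\partial_pI(z))$, with $I$ invariant, span a space of dimension $p-\dim\mathfrak h_z$.

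\begin{Definition}
The point $z$ is \emph{homogeneous} if $\dim\mathfrak h_z=p$, and \emph{asymmetric} if $\mathfrak h_z=0$.
\end{Definition}

Local freeness is automatic when $\mathfrak h_z=0$, since the isotropy algebras of the finite jets decrease to a subalgebra of $\mathfrak h_z$.

An \emph{invariant frame of order $k\ge1$} is a system $\D_i=\sum_j a_i^j\partial_j$ commuting with the prolonged generators, where $(a_i^j)$ is an invertible matrix of functions on $\mS^k$. The \emph{commutator invariants} are defined by
\[
[\D_i,\D_j]=\sum_l c_{ij}^l\D_l .
\]
For a word $J=j_1\dots j_n$ we put $\D_J=\D_{j_1}\cdots\D_{j_n}$ and $|J|=n$.

\subsection{One-forms and symbols}

Let $\mO_n$ be the ring of analytic germs at $z$ on $\mS^n$, and let $\mO=\bigcup\mO_n$. Let $\Omega_n$ be the $\mO$-module spanned by $\rd\mO_n$, and let $\Omega=\bigcup\Omega_n$. For $A\subset\mO$, let $\Omega_A$ be the $\mO$-span of $\rd A$. The operators $\D_i$ act on $\Omega$ by Lie differentiation. They commute with $\rd$, and
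\begin{equation}\label{eq:filt}
\D_i\Omega_n\subset\Omega_{n+1}\qquad\text{for } n\ge k-1.
\end{equation}

Let $\theta$ be the column of contact forms $\theta^\alpha=\rd u^\alpha-\sum u^\alpha_i\rd x^i$. Every $\beta\in\Omega_n$ can be written as $L\theta+\eta$, where $L$ is a row of operators in $\mO[\partial]$ of order $\le n$, and $\eta$ is \emph{horizontal}, that is, a combination of the $\rd x^i$. We say that $\beta$ \emph{has symbol} $\sigma(\xi)$ in degree $n\ge1$ if $\sigma$ is homogeneous of degree $n$, with coefficients in $\mO$, and $\beta\equiv\sigma(\partial)\theta$ modulo $\Omega_{n-1}$. On a proper branch a form can have several symbols. If $n\ge k$, then $\D_i\beta$ has symbol $\zeta_i\sigma$, where $\zeta_i=\sum_j a_i^j\xi_j$.

Let $n>\max(n_0,k)$, and let $K=(K_1,\dots,K_m)$ be a complete set of invariants of order $\le n$. Since $(g,K)$ are coordinates on $\mS^n$,
\begin{equation}\label{eq:span}
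\Omega_n=\Omega_{n-1}+\sum_a\mO\,\rd K_a .
\end{equation}
Given a real symbol $Q$ of degree $n$, write $Q(\partial)\theta\equiv\sum b_a\rd K_a$ modulo $\Omega_{n-1}$, and put $w=\sum b_a(z)K_a$. Then $\rd w$ has a symbol whose value at $z$ is $Q$. We say that the invariant $w$ \emph{realizes} $Q$.

\subsection{The algebra of differential invariants}\label{sec:algebra}

\begin{Definition}
Given an invariant frame, $\langle I_1,\dots,I_s\rangle$ is the algebra of germs at $z$ that are analytic functions of finitely many $\D_JI_1,\dots,\D_JI_s$. The invariants $I_1,\dots,I_s$ \emph{generate at $z$} if this algebra contains every invariant germ.
\end{Definition}

Differentiating \eqref{eq:span} shows that $g$ and the $\D_JK_a$ include coordinates on every $\mS^l$, $l\ge n$. Thus $K$ generates at $z$ and at all nearby points, which is the Lie--Tresse theorem. Any set that generates at $z$ expresses $K$, and so it generates throughout a neighborhood of $z$.

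Let $\mC=\langle c_{ij}^l\rangle$. If the matrix $(\D_i\D_jI)$ is invertible at $z$, then the equations
\[
[\D_i,\D_j]\D_sI=\sum_l c_{ij}^l\,\D_l\D_sI,\qquad s=1,\dots,p,
\]
give $\mC\subset\langle I\rangle$. This is the \emph{commutator trick}.

A property holds for \emph{generic polynomials} if, for every sufficiently large bound on the degree, it holds outside a proper algebraic subset of the space of real polynomials, or of tuples of them. Suppose that $(\partial_iK_a(z))$ has rank $p$. Choose affine functions $t_i$ of $K$ with
\begin{equation}\label{eq:t}
t_i(z)=0,\qquad\partial_jt_i(z)=\delta_{ij}.
\end{equation}
The commutator trick applies to $I=\sum t_i^2$. It therefore applies to $I=\Phi(K)$ for generic $\Phi$.

\subsection{Differential modules}

Let $\K\supset\R$ be a field with commuting $\R$-linear derivations $\partial_1,\dots,\partial_p$. The ring of differential operators $\K[\partial]$ is a Noetherian domain, hence an Ore domain. The torsion elements of a module form a submodule, and finitely generated modules have a rank, which is additive in exact sequences. If $E$ has rank $r$ and generators $e_a$, then the $\K$-span $E_n$ of the $\partial^Je_a$, $|J|\le n$, satisfies \cite{J1}
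\begin{equation}\label{eq:hilbert}
\dim_\K E_n=r\binom{n+p}{p}+O\big(n^{p-1}\big).
\end{equation}

Such modules arise as follows. For $\beta\in\Omega$, Cartan's formula gives
\begin{equation}\label{eq:curv}
[\D_i,\D_j]\beta-\sum_l c_{ij}^l\,(\D_l\beta)=\sum_l\beta(\D_l)\,\rd c_{ij}^l .
\end{equation}
Hence, if $A\supset\mC$ is stable under the $\D_i$, their action makes $\Omega/\Omega_A$ a module over $\mO[\partial]$. On the classes of contact forms this is the usual action.

Finally, let $R=\R[[X_1,\dots,X_p]]$. The Taylor map $f\mapsto\sum_J\partial^Jf(z)X^J/J!$ is a homomorphism $\mO\to R$ carrying $\partial_i$ to $\partial/\partial X_i$. For any algebra $A=\langle I_1,\dots,I_s\rangle$, whether or not it contains $\mC$, the $\D_i$ act on
\[
\mN_A=R\otimes_{\mO}(\Omega/\Omega_A)
\]
and satisfy the Leibniz rule.

\section{Generation criteria}\label{sec:tools}

\subsection{Polynomial generators}

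Let $E$ be a $\K[\partial]$-module of rank $r$ with generators $e_1,\dots,e_m$. Let $\kappa_1,\dots,\kappa_m\in\K$ be such that $(\partial_i\kappa_a)$ has rank $p$. For a real polynomial $\Phi(y_1,\dots,y_m)$ with partial derivatives $\Phi_a$, put
\[
e_\Phi=\sum_a\Phi_a(\kappa)e_a .
\]
We show that $r+1$ such elements generate $E$.

By \eqref{eq:hilbert} we can fix $n\ge1$ with $\dim E_n<(r+1)\nu$, where $\nu=\binom{n+p}{p}$. Let $\overline\K$ be an algebraic closure of $\K$. For a $\K$-linear map $v\colon E_n\to\overline\K$, and new variables $Z_1,\dots,Z_p$, set
\[
v_a=\sum_{|J|\le n}v\big(\partial^Je_a\big)\frac{Z^J}{J!},\qquad
\hat\kappa_a=\sum_J\big(\partial^J\kappa_a\big)\frac{Z^J}{J!}.
\]
By the Leibniz rule, $v$ annihilates all $\partial^Je_\Phi$ with $|J|\le n$ exactly when
\begin{equation}\label{eq:takens}
\sum_a\Phi_a(\hat\kappa)\,v_a\equiv0\mod (Z)^{n+1}.
\end{equation}

Regard \eqref{eq:takens} as a linear system for a polynomial $\Phi$ over $\overline\K$ of degree $\le d$, where $d\ge n+1$. We claim that it has rank $\nu$ whenever some $v(e_a)\ne0$. The substitution $y=\hat\kappa$ maps $\overline\K[[y-\kappa]]$ onto $\overline\K[[Z]]$, by the rank assumption. Lift the $v_a$ to series $W_a$, and lift an arbitrary series in $Z$ to a series $F$. Some $W_a$ is a unit, so the equation $\sum W_a\Phi_a=F$ has a formal solution. Truncating it at degree $n+1$ proves the claim.

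For each such $v$, the $(r+1)$-tuples of solutions of \eqref{eq:takens} form a subspace of codimension $(r+1)\nu$. The maps $v$ form a variety of smaller dimension than this. Hence all these tuples lie in one algebraic hypersurface over $\overline\K$. Expanding its equation in an $\R$-basis of $\overline\K$ shows that its real points lie in a proper real algebraic subset. For a real tuple $(\Phi^0,\dots,\Phi^r)$ outside that subset, every $v$ annihilating all $\partial^Je_{\Phi^j}$, $|J|\le n$, annihilates all $e_a$. So the $e_a$ lie in the span of these elements, and we have proved the following.

\begin{Proposition}\label{prop:cyclic}
For generic polynomials $\Phi^0,\dots,\Phi^r$, the elements $e_{\Phi^0},\dots,e_{\Phi^r}$ generate $E$.
\end{Proposition}

\subsection{Free submodules of finite codimension}

Our lower bounds come from a splitting property. Let $F$ be a free submodule of finite rank of a $\K[\partial]$-module $E$, with $\dim_\K E/F<\infty$. Lift a basis of $E/F$ to a column $e$. Then
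\[
\partial_ie=B_ie+b_i,
\]
with matrices $B_i$ over $\K$ and columns $b_i$ with entries in $F$. The $F$-component of $\partial_j\partial_ie=\partial_i\partial_je$ is
\[
\partial_jb_i+B_ib_j=\partial_ib_j+B_jb_i .
\]
Suppose that the $b_i$ are not all zero. Let $n$ be their maximal order with respect to a basis of $F$, and let $\beta_i$ be their symbols of degree $n$. Then $\xi_j\beta_i=\xi_i\beta_j$. Since $p\ge2$, this forces $n\ge1$ and $\beta_i=\xi_i\gamma$ for a common $\gamma$. Subtracting from $e$ a column in $F$ of order $n-1$ with symbol $\gamma$ lowers the maximal order. After finitely many steps all $b_i$ vanish, and $e$ spans a submodule complementary to $F$.

Now let $E=\K[\partial]^m$, and let $F$ have finite codimension and at most $m$ generators. Then $F$ has rank $m$, so it is free. Its complement is a finite-dimensional submodule of a torsion-free module, and hence is zero. This gives the next result.

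\begin{Proposition}\label{prop:split}
{\rm(a)} A free submodule of finite rank and finite codimension has a complementary submodule.
{\rm(b)} Every finite presentation of a non-zero $\K[\partial]$-module of finite dimension over $\K$ has more relations than generators.
\end{Proposition}

\subsection{From differentials to functions}

Let $q=1$ and $A=\langle I_1,\dots,I_s\rangle$. The functions $\D_JI_j$ need not have constant rank near $z$, so we need a substitute for the rank theorem.

\begin{Definition}
The algebra $A$ is of \emph{finite type} if $\Omega_A$ contains finitely many forms with symbols of degrees $\ge k$ whose values at $z$ have no common zero in $\mathbb C^p\setminus\{0\}$.
\end{Definition}

Assume this. Let $\beta=\sum b_f\,\rd f$, with $f\in A$, be one of these forms, with symbol $\sigma$ of degree $l$. Choose $d\ge k$ bounding the orders of all $f$ and $b_f$, for all of these forms. For a word $J$,
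\[
\D_J\beta=\sum(\D_{J'}b_f)\,\rd(\D_{J''}f),
\]
where the sum is over $f$ and over the splittings of $J$ into complementary subwords. Define
\[
F_J=\sum_{|J'|\le d}(\D_{J'}b_f)(\D_{J''}f).
\]
The coefficients $\D_{J'}b_f$ occurring in $F_J$ have order $\le2d$. In the omitted terms, $\D_{J''}f$ has order less than $|J|$. Therefore, if $n=l+|J|>2d$,
\[
\rd F_J\equiv\D_J\beta\mod\Omega_{n-1}.
\]
It follows that $F_J\in\mO_n$ and that $\rd F_J$ has symbol $\zeta_J\sigma$, where $\zeta_J=\prod_{j\in J}\zeta_j$.

By the Nullstellensatz there is $n_1\ge\max(2d,n_0)$ such that, for all $n>n_1$, the values at $z$ of these symbols span the real forms of degree $n$. The corresponding $F_J$, together with coordinates on $\mS^{n-1}$, then include coordinates on $\mS^n$. By induction on $n$,
\begin{equation}\label{eq:finite}
\text{every germ in $\mO$ is an analytic function of elements of $A$ and of $\mO_{n_1}$.}
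\end{equation}

In particular $\Omega=\Omega_A+\Omega_{n_1}$, so $\mN_A$ is finitely generated over $R$. Its torsion submodule is finitely generated and stable under the $\D_i$. The annihilator of this submodule is thus a non-zero ideal of $R$ closed under differentiation, which must be $R$ itself. Hence $\mN_A$ is torsion-free.

Suppose now that the differentials of some generating set vanish in $\mN_A$. Applying the $\D_i$, we see that the differential of every invariant vanishes in $\mN_A$. Setting $X=0$, we see that every invariant has the same differential at $z$ as some element of $A$. Let $y$ be a complete set of invariants of order $\le n_1$, and choose a tuple $f$ in $A$ such that $y-f$ and its differential vanish at $z$. Write $y-f=\Xi(Y)$, where $Y$ is a complete set of invariants of high order. Then $\rd\Xi=0$ at $Y(z)$. By \eqref{eq:finite}, after setting $g=0$, we have $Y=\Psi(f',y)$ for some tuple $f'$ in $A$. Thus
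\[
y-f-\Xi\big(\Psi(f',y)\big)=0 .
\]
Viewed as a function of independent variables $y$, $f$, $f'$, the left side has the identity as its Jacobian in $y$ at the base point. The implicit function theorem shows that the components of $y$ lie in $A$. By \eqref{eq:finite}, so does every invariant.

\begin{Proposition}\label{prop:criterion}
Let $q=1$, and let $A=\langle I_1,\dots,I_s\rangle$ be of finite type. Then $\mN_A$ is finitely generated and torsion-free over $R$. If the differentials of a generating set vanish in $\mN_A$, then $I_1,\dots,I_s$ generate at $z$.
\end{Proposition}

\section{Non-homogeneous points}\label{sec:nonhom}

In this section $q=1$, and $z$ is a non-homogeneous point of an arbitrary branch. Let $t$ be any invariant with $\partial_it(z)\ne0$ for some $i$. We construct an invariant frame for which $t$ generates.

\subsection{An auxiliary generating set}

We may assume $t(z)=0$. Take an invariant frame with $\D_1t(z)\ne0$, and put $\T_1=(\D_1t)^{-1}\D_1$ and $\T_i=\D_i-(\D_it)\T_1$ for $i\ge2$. Then
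\[
\T_1t=1,\qquad\T_2t=\dots=\T_pt=0 .
\]
In this subsection we use the frame $\T$, and $k$ and $\zeta_i$ refer to it.

Fix $n>\max(n_0,k)$. For $i\ne2$, choose an invariant $w_i$ realizing the value of $\zeta_i^n$ at $z$. Adding a constant, we arrange $w_1(z)=1$. Choose generating invariants $K_1,\dots,K_m$ of order $\le n$, not necessarily independent, such that $K_1$ realizes the value of $\zeta_2^n$. Put
\begin{equation}\label{eq:w2}
w_2=K_1+t^NK_2+t^{2N}K_3+\dots+t^{(m-1)N}K_m,\qquad A=\langle t,w_1,\dots,w_p\rangle .
\end{equation}
We show that $A$ contains all invariants when $N$ is large.

To choose $N$, let $W$ be the quotient of $R\otimes\Omega$ by the multiples of $t$ and by the $R$-span of the forms $\T_J\rd w_1$. The operators $\T_2,\dots,\T_p$ act on $W$. Let $W_l$ be the image of $R\otimes\Omega_l$. The graded module $\bigoplus_{l\ge n}W_l/W_{l-1}$ is a quotient of the part of degree $\ge n$ of $R[\zeta]/(\sigma)$, where $\sigma$ is the chosen symbol of $\rd w_1$. For $i\ge2$, the operator $\T_i$ acts on it as $\zeta_i$. The coefficient of $\zeta_1^n$ in $\sigma$ is a unit, so this graded module is finitely generated over the Noetherian ring $R[\zeta_2,\dots,\zeta_p]$. Also $W_{n-1}$ is finitely generated over $R$. Hence the $R$-submodules of $W$ that are stable under $\T_2,\dots,\T_p$ satisfy the ascending chain condition.

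For each $a$ and $j$, the forms $\T_J\rd K_a$ in which the letter $1$ occurs fewer than $j$ times in $J$ span such a submodule. We can therefore fix $N\ge1$ so that, for every $a$,
\begin{equation}\label{eq:N}
\text{in $W$, all $\T_J\rd K_a$ lie in the span of those with fewer than $N$ letters $1$.}
\end{equation}

The module $\Omega_A$ contains the $\rd w_i$, $i\ne2$, and the form $\sum_at^{(a-1)N}\rd K_a$. Their symbols at $z$ are $\zeta_1^n,\dots,\zeta_p^n$, so $A$ is of finite type. In $\mN=\mN_A$ we have
\[
\sum_at^{(a-1)N}\rd K_a=0 .
\]
Assume inductively that $\rd K_1,\dots,\rd K_{a-1}$ vanish in $\mN$. Since $\mN$ is torsion-free, $\rd K_a\in t^N\mN$. Hence $\T_J\rd K_a\in t\mN$ whenever $J$ has fewer than $N$ letters $1$. As $\mN/t\mN$ is a quotient of $W$, \eqref{eq:N} extends this to all $J$. If $\rd K_a=t^j\gamma$, then $\T_1^j\rd K_a\equiv j!\,\gamma$ modulo $t\mN$, and so $\gamma\in t\mN$. Thus $\rd K_a$ lies in $\bigcap_jt^j\mN$, which is zero by Krull's intersection theorem. This completes the induction. By Proposition~\ref{prop:criterion}, $A$ contains every invariant.

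\subsection{Change of frame}

Define a new invariant frame by
\[
\D_1=w_1\T_1,\qquad\D_i=\T_i+w_i\T_1\quad(i\ge2).
\]
Then $\D_it=w_i$. The algebra generated by $t$ with this frame contains the $w_i$, and is therefore stable under $\T_1=w_1^{-1}\D_1$ and $\T_i=\D_i-w_i\T_1$. So it contains $A$.

Conversely, let $z$ be a homogeneous point of an open branch, and suppose that $I$ generates at $z$ for some frame. All invariants have constant Taylor series. Over the fraction field $\K$ of $R$, their differentials thus lie in the module $\K[\partial]\theta$ of contact forms. They span the submodule generated by $\rd I=L\theta$. In $\K\otimes\Omega$ this span has codimension $\dim G$, while the contact forms have codimension $p$. Hence $\K[\partial]/\K[\partial]L$ has dimension $\dim G-p$. For $p\ge2$, such a quotient is zero or infinite-dimensional. We have proved the following theorem.

\begin{Theorem}\label{thm:nonhom}
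Let $z$ be a point of a branch of hypersurfaces at which the action is locally free.
\begin{enumerate}
\item[{\rm(a)}] If $z$ is not homogeneous, then one invariant generates at $z$ for a suitable invariant frame. Any invariant whose total derivatives do not all vanish at $z$ can serve as the generator.
\item[{\rm(b)}] If $z$ is homogeneous, the branch is open and $\dim G>p$, then no single invariant generates at $z$ for any invariant frame.
\end{enumerate}
\end{Theorem}

\section{Asymmetric points}\label{sec:asym}

We keep $q=1$, but we now prescribe the invariant frame, of order $k$, and assume that $z$ is asymmetric. There are three cases.
\begin{description}
\item[Case 1.] The branch is proper.
\item[Case 2.] The branch is open, and some $c\in\mC$ of order $l>k$ has a non-zero derivative at $z$ with respect to a jet coordinate of order $l$.
\item[Case 3.] Neither of these holds.
\end{description}
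In Case 3, let $I_0$ be an invariant realizing a non-zero symbol of degree $>k$. In the other cases put $I_0=0$. Let $\mC'=\langle c_{ij}^l,I_0\rangle$. In each case,
\begin{equation}\label{eq:pi}
\text{some form in $\Omega_{\mC'}$ has a symbol $\pi_0$ of degree $>k$ with $\pi_0|_z\ne0$.}
\end{equation}
In Case 1 this is the zero form. Indeed, the first $\mS^l$ that is not open has a defining equation with a non-zero derivative at $z$ with respect to some $u_J$, $|J|=l$. We take the differential of a high total derivative of that equation.

Choose invariants $t_i$ satisfying \eqref{eq:t}. Choose $n$ larger than $n_0$, $k$ and the orders of the $t_i$, and a complete set $K$ of invariants of order $\le n$ containing the $t_i$. Put
\[
I=\Phi(K),\qquad A=\langle I_0,I\rangle .
\]
We show that $A$ contains all invariants for generic $\Phi$. By the commutator trick we may assume that $\mC'\subset A$, so that $\Omega/\Omega_A$ is an $\mO[\partial]$-module.

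\subsection{Poisson brackets of symbols}

Let $L\theta+\eta$ and $L'\theta+\eta'$ lie in $\Omega_A$, where $\eta$, $\eta'$ are horizontal and $L$, $L'$ have symbols $\sigma$, $\sigma'$ of degrees $l,l'>k$. In $\Omega/\Omega_A$ we obtain
\[
[L,L']\theta+L\eta'-L'\eta=0 .
\]
By \eqref{eq:filt}, the last two terms are represented in $\Omega_{k-1+\max(l,l')}\subset\Omega_{l+l'-2}$. Hence some form in $\Omega_A$ has, in degree $l+l'-1$, the symbol
\[
\{\sigma,\sigma'\}=\sum_i\left(\frac{\partial\sigma}{\partial\xi_i}\,\partial_i\sigma'-\frac{\partial\sigma'}{\partial\xi_i}\,\partial_i\sigma\right),
\]
where $\partial_i$ acts on the coefficients.

Write $\pi=\pi_0|_z$. We next find a real vector field $V=\sum Q_i(\xi)\,\partial/\partial\xi_i$, with the $Q_i$ homogeneous of degree $n$, such that
\begin{equation}\label{eq:V}
\pi,\ V\pi,\ V^2\pi,\ \dots\quad\text{have no common zero in }\mathbb C^p\setminus\{0\}.
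\end{equation}
Consider the finitely many non-zero points each of whose coordinates is $0$ or an $(n-1)$-th root of unity. In general real linear coordinates $\lambda_1,\dots,\lambda_p$ on $\xi$-space, $\pi$ vanishes at none of them. Take $V=\sum\lambda_i^n\,\partial/\partial\lambda_i$. Its trajectories are
\[
\lambda_i(\tau)=\lambda_i\big(1-(n-1)\lambda_i^{n-1}\tau\big)^{-1/(n-1)} .
\]
If all $V^j\pi$ vanish at $\lambda\ne0$, then $\pi(\lambda(\tau))\equiv0$. Continue this identity to infinity along a ray in the complex $\tau$-plane avoiding the singularities. The point $((1-n)\tau)^{1/(n-1)}\lambda(\tau)$ converges to one of the points considered above. Since $\pi$ is homogeneous, it vanishes there, a contradiction. This proves \eqref{eq:V}.

Let $w_i$ be a linear function of $K$ realizing $Q_i$, with corresponding symbol $\rho_i$. Let $\Phi^*$ be the quadratic polynomial with $\Phi^*(K)=\sum t_iw_i$. Fix symbols $\sigma_a$ of the $\rd K_a$ in degree $n$. Then $\rd I$ has the symbol
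\[
\sigma_\Phi=\sum_it_i\rho_i+\sum_a(\Phi-\Phi^*)_a(K)\,\sigma_a .
\]
Define $\pi_{j+1}=\{\sigma_\Phi,\pi_j\}$. The values $\pi_j|_z$ depend polynomially on $\Phi$, and each $\pi_j$ is a symbol of a form in $\Omega_A$ whenever $\mC'\subset A$.

For $\Phi=\Phi^*$ we have $\sigma_\Phi|_z=0$ and $(\partial_i\sigma_\Phi)|_z=Q_i$. Therefore $\pi_j|_z=(-V)^j\pi$. By \eqref{eq:V} and the Hilbert basis theorem, finitely many of these forms have no common zero in $\mathbb C^p\setminus\{0\}$. This is a Zariski open condition on their coefficients. Thus $A$ is of finite type for generic $\Phi$.

\subsection{Generators}

Let $\K$ be the fraction field of $R$, and consider the $\K[\partial]$-module $\K\otimes(\Omega/\Omega_{\mC'})$, filtered by the images of the $\Omega_l$. By \eqref{eq:pi}, its graded pieces of high degree are quotients of those of $\K[\xi]/(\pi_0)$. So the image of $\Omega_l$ has dimension $O(l^{p-1})$, and the submodule generated by the $\rd K_a$ has rank zero.

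Apply Proposition~\ref{prop:cyclic} to this submodule, with $e_a=\rd K_a$ and with $\kappa_a$ the Taylor series of $K_a$. For generic $\Phi$, it is generated by $e_\Phi=\rd I$. Hence the $\rd K_a$ are $R$-torsion elements of $\mN_A$. By Proposition~\ref{prop:criterion} they vanish, and $A$ contains every invariant. This establishes the following result.

\begin{Theorem}\label{thm:asym}
Let $z$ be an asymmetric point of a branch of hypersurfaces. For every invariant frame, two invariants generate at $z$. One invariant generates at $z$ if the branch is proper, or if the frame satisfies the condition of Case~$2$.
\end{Theorem}

\begin{Example}
For Euclidean hypersurfaces with distinct principal curvatures $\kappa_i$, the principal frame has order two. The Codazzi equations give $c_{ij}^i=\D_j\kappa_i/(\kappa_j-\kappa_i)$ for $i\ne j$. This invariant has order three, and its symbol is a non-zero multiple of $\zeta_i^2\zeta_j$. So one invariant generates at every asymmetric point, in every dimension.
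\end{Example}

\begin{Example}
Consider the action $(x,y,u)\mapsto(x+a,y+b,u+\varphi(x,y))$, where $\varphi$ is a polynomial of degree $\le n$. It has served to show that the number of generators for surfaces is unbounded; see \cite{O-alg}. At the zero jet $n+2$ generators are indeed needed, since their linear parts must generate the ideal $(\xi_1,\xi_2)^{n+1}$. At asymmetric points two suffice, for every $n$. For instance, if $n=1$, then $I=u_{xx}$ and $H=u_{yy}+u_{xx}u_{xy}$ generate wherever $I_{xx}\ne0$, because
\[
I_{xx}\,u_{xy}=H_{xx}-I_{yy}-2I_xI_y-II_{xy}.
\]
\end{Example}

\section{Generic points}\label{sec:generic}

The codimension $q$ is now arbitrary. Let $n>\max(n_0,k)$, and let $\mS$ be the open branch over a connected coordinate chart $(g,K)$ in $\J^n$. We denote by $\mu$ the least number of invariants that generate at all points of a dense open subset of $\mS$. Our lower bounds apply to any set that generates at even one point. To see this, shrink $\mS$ around that point, which changes no generic ranks.

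In this section $\K$ is the fraction field of the ring of analytic functions on $\mS$, and all modules of forms have coefficients in $\K$. The contact forms make up a free $\K[\partial]$-module $\Theta$ of rank $q$, which has codimension $p$ in $\Omega$. The differentials of the invariants span a subspace $\Omega_{\rm inv}$ of codimension $\dim G$. Put
\[
E=\Omega/\Omega_{\mC},\qquad F=\Omega_{\rm inv}/\Omega_{\mC}.
\]
These two modules have the same rank $r$, and $r\le q$.

\begin{Definition}
The invariant frame is \emph{inert} if $\Omega_{\mC}\cap\Theta=0$, or equivalently if $r=q$.
\end{Definition}

In concrete terms, a frame is inert when, at generic points, $\mC$ consists of the functions of at most $p$ invariants with independent horizontal differentials. Frames with constant commutator invariants are inert.

\subsection{A prescribed frame}

The matrix $(\partial_iK_a)$ has rank $p$ over $\K$. Indeed, let $w_i$ realize the symbol of $\partial_i^n\theta^1$ at some point. Above its projection to $\J^n$, the entries $\partial_jw_i$ equal $u^1_{i\cdots ij}$ up to additive constants, so their determinant is not identically zero.

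The $\rd K_a$ generate $F$. By Proposition~\ref{prop:cyclic}, so do the differentials of $I_j=\Phi^j(K)$, $0\le j\le r$, for generic $\Phi^j$. By the commutator trick, $\Omega_{\mC}$ lies in the span of the $\rd\D_JI_0$. Hence the $\rd K_a$ lie in the span of finitely many $\rd\D_JI_j$. On a dense open set the rank theorem expresses $K$ through these $\D_JI_j$, and so $\mu\le r+1$. On the other hand, the differentials of any generating set generate $F$, and so $\mu\ge r$.

Suppose that the frame is inert and that $q$ invariants generate. Then $F$ has rank $q$ and $q$ generators, so it is free. By Proposition~\ref{prop:split}(a), $E$ has a submodule of dimension $\dim G$. The torsion-free module $\Theta$ embeds in $E$ with codimension at most $p$, and it meets this submodule trivially. Therefore $\dim G\le p$. We arrive at the following theorem.

\begin{Theorem}\label{thm:generic}
For every invariant frame, $\max(1,r)\le\mu\le r+1\le q+1$, and $r+1$ generic polynomials in $K$ generate on a dense open set. If $\dim G>p$, then $\mu=q+1$ exactly when the frame is inert. In particular, for hypersurfaces and $\dim G>p$, we have $\mu=2$ for inert frames and $\mu=1$ for all others.
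\end{Theorem}

\subsection{Optimal frames}

We now minimize $\mu$ over all locally defined invariant frames. At a generic point $z$, choose invariants $t_i$ satisfying \eqref{eq:t}, and let $\T_i$ be the invariant frame with $\T_it_j=\delta_{ij}$. For a large $l$, choose invariants $w_1,\dots,w_q$ that vanish at $z$ and realize the symbols of $\partial_1^l\theta^1,\dots,\partial_1^l\theta^q$. The contact forms
\[
\eta_\alpha=\rd w_\alpha-\sum_j(\T_jw_\alpha)\,\rd t_j
\]
have a non-singular matrix of symbols, so they generate a submodule of $\Theta$ of rank $q$.

Let $b=\min\{q,p(p-1)\}$. Arrange $w_1,\dots,w_b$, and zeros if needed, in an array $w_{ij}$ with $2\le i\le p$ and $1\le j\le p$. Put
\[
\D_1=\T_1,\qquad\D_i=\T_i+\sum_jw_{ij}\T_j\quad(i\ge2).
\]
In the module $E$ of this frame we have $\D_1\rd t_j=0$ and $\rd w_{ij}=\D_i\rd t_j$. Hence the $\rd t_j$, the $\rd w_{ij}$ and $\eta_1,\dots,\eta_b$ are torsion elements. It follows that $r\le q-b$, and so $\mu\le q-b+1$.

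For the lower bound, take any invariant frame. Let $E'$ be the module with the $p+q$ generators $\rd x^j$, $\theta^\alpha$ and with the $p^2$ relations that express $\D_i\rd x^j=\rd a_i^j$ in the basis $\rd x^l$, $\partial^J\theta^\alpha$ of $\Omega$. The natural $\K$-linear map $\Omega\to E'$ commutes with the $\D_i$, and hence is onto. By \eqref{eq:curv} it annihilates $\Omega_{\mC}$. It therefore induces an inverse of the natural map $E'\to E$.

If $s$ invariants generate, then $\Omega/\Omega_{\rm inv}$ is the quotient of $E$ by the submodule generated by their differentials. This quotient has dimension $\dim G$, and it has a presentation with $p+q$ generators and $p^2+s$ relations. If $\dim G\ge1$, Proposition~\ref{prop:split}(b) gives $p^2+s>p+q$. Since also $s\ge1$, the two bounds agree.

\begin{Theorem}\label{thm:optimal}
If $\dim G\ge1$, then the minimum of $\mu$ over all invariant frames is
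\[
\max\{1,\ q-p(p-1)+1\}.
\]
\end{Theorem}

\section{Affine hypersurfaces}\label{sec:affine}

Let $G$ be the affine group of $\R^{p+q}$. Consider moving frames whose cross-section includes the equations $x=u=u_i=0$. Such a moving frame equivariantly attaches to each jet a basis $\mathbf e_1,\dots,\mathbf e_{p+q}$ whose first $p$ vectors are tangent to the submanifold, and $\D_i$ is the derivative along $\mathbf e_i$. Multiplying $\mathbf e_1,\dots,\mathbf e_p$ by an invertible matrix of invariants gives another moving frame. Thus every invariant frame comes from a moving frame. From now on $q=1$, and Theorem~\ref{thm:nonhom} takes the following form.

\begin{Theorem}\label{thm:affine1}
Let $z$ be a jet of a hypersurface in $\R^{p+1}$ at which the affine action is locally free. There is a moving frame for which one invariant generates near $z$ in the jet space if and only if $z$ is not homogeneous. In that case the same holds on every branch through $z$.
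\end{Theorem}

\subsection{Third order moving frames}

A jet with non-degenerate Hessian can be moved to the form
\[
u=\tfrac12h(x,x)+C(x)+O\big(|x|^4\big),
\]
with $C$ cubic. The isotropy group of the $2$-jet is generated by the conformal linear group of $h$ and by the shears $(x,u)\mapsto(x+ua,u)$. A shear acts trivially on the tangent plane and adds $-\frac12h(x,x)h(a,x)$ to $C$, so it can be used to remove the trace of $C$.

The conformal group acts locally freely on a Zariski open set of trace-free cubics. To see that this set is non-empty it suffices, by complexification, to take $h$ definite. Consider $\sum_{i=0}^py_i^3$ on the hyperplane $\sum y_i=0$. It is trace-free, since no non-zero linear form there is permutation invariant. Its isotropy algebra preserves its norm, and so lies in $\mathfrak{so}(p)$. It is not all of $\mathfrak{so}(p)$, and it is stable under permutations. Since $\mathfrak{so}(p)=\Lambda^2\R^p$ is irreducible under the symmetric group, the isotropy algebra is zero. Thus third order moving frames exist near all points of a dense open subset of $\J^3$. For $p=2$, this is the branch EH.1 of \cite{AV}, where the Pick invariant is non-zero.

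We show that every third order invariant frame satisfies the condition of Case~2 at every non-degenerate point $z$. Let $\omega^i=\sum_jw^i_j\rd x^j$ be the dual horizontal coframe. Let $\lambda^i_j$ be the derivative of $w^i_j$ at $z$ with respect to $C$, which is a linear functional on cubics. The symbol of $\rd w^i_j$ at $z$ is
\[
W^i_j(\xi)=\tfrac16\lambda^i_j\big((\xi\cdot x)^3\big).
\]
The commutator invariants are obtained from the functions $\partial_lw^i_j-\partial_jw^i_l$ by an invertible linear map with third order coefficients. Suppose that all their fourth order derivatives vanish at $z$. Then $\xi_lW^i_j=\xi_jW^i_l$, and so $W^i_j=\xi_jQ^i$ with $Q^i$ quadratic.

Invariance under shears shows that $\lambda^i_j$ vanishes on the multiples of $h(x,x)$. With $\Delta=\sum h_{jl}\,\partial^2/\partial\xi_j\partial\xi_l$, this gives
\[
0=\Delta W^i_j=2\sum_lh_{jl}\frac{\partial Q^i}{\partial\xi_l}+\xi_j\,\Delta Q^i .
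\]
Differentiating in $\xi_j$ and summing over $j$ yields $(p+2)\Delta Q^i=0$. The displayed equation then gives $Q^i=0$, and hence $\lambda^i_j=0$. However, invariance under the dilations $(x,u)\mapsto(sx,s^2u)$ says that $s\,w^i_j(C/s)=w^i_j(C)$. Therefore $\lambda^i_j(C)=w^i_j(z)$, and these numbers are not all zero. This is a contradiction.

Theorem~\ref{thm:asym} now applies. Moreover $r=0$, by the dimension count of Section~\ref{sec:asym}, and Theorem~\ref{thm:generic} applies with $n=4$. We obtain the following result.

\begin{Theorem}\label{thm:affine2}
Consider hypersurfaces in $\R^{p+1}$ under the affine group. Take any third order moving frame on non-degenerate jets, or any moving frame on a proper branch. Then one invariant generates at each asymmetric point. In the first case, a generic polynomial in a complete set of invariants of order $\le4$ generates on a dense open set.
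\end{Theorem}

\subsection{Surfaces with symmetry}

In Theorem~\ref{thm:affine2}, ``asymmetric'' cannot be weakened to ``non-homogeneous''.

\begin{Example}\label{ex:counter}
Let $p=2$, and take a third order moving frame, such as the one of \cite{AV}. Let $z$ be the jet at the origin of
\begin{equation}\label{eq:translation}
u=\tfrac12y^2+f(x),\qquad f(0)=f'(0)=0,\quad f''(0)>0,\quad f'''(0)\ne0 .
\end{equation}
The Pick invariant $P$ is non-zero at $z$. A homogeneous jet on this branch is determined by its $4$-jet, so most of the jets \eqref{eq:translation} are not homogeneous. We claim that no single invariant generates at any of them.

Consider the surfaces
\[
2u-y^2-\varepsilon u^2=2f(x).
\]
Each admits the reflection $y\mapsto-y$ and the affine vector field $\mathbf v=(1-\varepsilon u)\,\partial/\partial y+y\,\partial/\partial u$. Their jets along $y=0$ are parametrized by a space $\mathcal Z$ with coordinates $\varepsilon,x,f,f',\dots$. Let $\mathcal Z_0$ be the subspace $\varepsilon=0$.

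By the reflection, $\mathbf v$ is a null direction of the trace-free cubic form along $y=0$. These null directions are simple, and there are no non-constant invariants of order three. So they have constant components in the frame. After a constant linear change of frame, which alters no algebra $\langle I\rangle$, we may assume that $\D_2$ is parallel to $\mathbf v$ on $\mathcal Z$. For every invariant $Y$ we then have
\[
(\D_2Y)|_{\mathcal Z}=0,\qquad(\D_1Y)|_{\mathcal Z}=\delta(Y|_{\mathcal Z}),
\]
where $\delta$ is a non-vanishing multiple of the total derivative in $x$.

Let $\mathbf n$ be the Blaschke normal. Let $T$ be the coefficient of $\D_2$ in the tangent vector $-\D_2\mathbf n$, divided by $P$. The affine shape operator and $P$ scale in the same way under homotheties, so $T$ is an affine invariant. Along $y=0$ the $y$-component of $\mathbf n$ vanishes, and the derivative of $\mathbf n$ along $\mathbf v$ is obtained by applying the linear part of $\mathbf v$. Hence
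\[
T|_{\mathcal Z}=\frac{\varepsilon\,\mathbf n^u}{(1-\varepsilon u)P},
\]
where $\mathbf n^u\ne0$ near $z$ by transversality. So $T$ vanishes on $\mathcal Z_0$ but not on $\mathcal Z$.

Suppose that $I$ generates at $z$. Then $T=\Psi(I,\delta I,\dots,\delta^sI)$ on $\mathcal Z$, for some analytic germ $\Psi$. The $l$-jets in $\mathcal Z_0$ form a manifold of dimension $l+2$, and $\dim G=12$. So the invariants have unbounded rank on $\mathcal Z_0$. It follows that $I,\delta I,\delta^2I,\dots$ are functionally independent there, since a dependence would propagate to all higher derivatives. Thus $\Psi$ vanishes on an open set, and hence identically. This contradicts $T|_{\mathcal Z}\not\equiv0$.
\end{Example}

\section{Result summary}\label{sec:summary}

We list the number of generators for submanifolds of dimension $p\ge2$, at points where a moving frame exists, assuming $\dim G>p$.

\medskip\noindent
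\emph{Hypersurfaces, free choice of frame.} One invariant suffices at every non-homogeneous point of every branch. On an open branch it suffices at no homogeneous point (Theorems~\ref{thm:nonhom} and~\ref{thm:affine1}).

\medskip\noindent
\emph{Hypersurfaces, prescribed frame, asymmetric points.} Two invariants suffice. One suffices on every proper branch, and for every third order affine moving frame on non-degenerate jets (Theorems~\ref{thm:asym} and~\ref{thm:affine2}). The last statement fails at some non-homogeneous points with symmetry (Example~\ref{ex:counter}).

\medskip\noindent
\emph{Hypersurfaces, prescribed frame, generic points.} The minimal number is two if the frame is inert, and one otherwise (Theorem~\ref{thm:generic}). For third order affine moving frames, the generator can be taken of order four in every dimension.

\medskip\noindent
\emph{Codimension $q$, generic points.} The minimal number is at most $q+1$, with equality exactly for inert frames. Its least value over all frames is $\max\{1,q-p(p-1)+1\}$ (Theorems~\ref{thm:generic} and~\ref{thm:optimal}).

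\medskip
Three questions are not settled here. For a prescribed frame with $0<r<q$, we do not decide between $r$ and $r+1$. For a prescribed frame, we do not classify the symmetric points at which one invariant suffices. Finally, we do not treat branches that admit only partial moving frames. Among the branches of \cite{AV} with non-trivial invariants, this concerns only the cylinders, for which \cite{AV} needs no genericity assumption.

\end{document}
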